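# Associated cocharacters and fixed-point subgroups: a short proof by determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fowler and Röhrle proved that, in good characteristic, the cocharacters associated to a nilpotent element are compatible with passing to the connected fixed-point group of a linearly reductive group, and to a connected reductive subgroup of maximal rank. We give a short proof. A cocharacter acting on the element with weight 2 is associated to it exactly when a certain product of determinants is trivial on their connected common centralizer, and this can be tested on fixed points. The proof uses no instability theory, no structure theory of nilpotent centralizers and no non-abelian cohomology. It gives the fixed-point theorem in every characteristic.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\ge 0$. Write $\mathfrak g$ for its Lie algebra, $\mathcal DG$ for its derived group and $Y(G)$ for its set of cocharacters.

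A nilpotent element $e\in\mathfrak g$ is *distinguished* if every torus of $C_G(e)$ is central in $G$. A cocharacter $\lambda\in Y(G)$ is *associated* to a nilpotent element $e$ if

* $\operatorname{Ad}(\lambda(t))e=t^2e$ for all $t\in k^*$, and
* there is a Levi subgroup $L$ of $G$ such that $e$ is distinguished in $\operatorname{Lie}L$ and $\lambda\in Y(\mathcal DL)$.

Let $\Omega^a_G(e)$ be the set of these cocharacters. For a connected reductive subgroup $H\le G$ with Lie algebra $\mathfrak h$, consider the property

$$\Omega^a_H(e)=\Omega^a_G(e)\cap Y(H)\quad\text{for every nilpotent } e\in\mathfrak h. \tag{$\dagger$}$$

**Theorem A.** *Let $p$ be arbitrary. Let a linearly reductive group $S$ act on $G$ by automorphisms, and let $H=(G^S)^\circ$ be the connected fixed-point group. Then $(\dagger)$ holds.*

The statement makes sense because $(G^S)^\circ$ is reductive [Ri, Prop. 10.1.5].

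**Theorem B.** *Let $p$ be zero or good for $G$, and let $H\le G$ be a connected reductive subgroup of maximal rank. Then $(\dagger)$ holds.*

### Previous results

Jantzen [Ja, §5.12] proved $(\dagger)$ for all $H$ when $p=0$, and showed that it can fail in good positive characteristic. He checked Theorem B for classical groups and asked whether it holds in general. McNinch and Sommers [MS, Prop. 23, Rem. 25] proved the inclusion $\subseteq$ for pseudo-Levi subgroups in good characteristic.

Fowler and Röhrle [FR, Thms. 1.1 and 1.2] proved Theorem B, and Theorem A in good characteristic. Their proof has three stages.

1. A series of lemmas reduces $(\dagger)$ to finding one element of $\Omega^a_G(e)\cap Y(H)$. This stage uses Kempf–Rousseau theory and the theorem of Premet and McNinch that associated cocharacters are optimal [Pr, Mc].
2. Such an element is constructed using the existence of associated cocharacters, the Levi decomposition of $C_G(e)$, and Richardson's vanishing theorem for non-abelian $H^1$.
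3. Theorem B follows by iterating the Borel–de Siebenthal algorithm together with Deriziotis' criterion.

The only other proof I know is Bate's [Ba, §§5–6]. He obtains $(\dagger)$ for connected centralizers of $G$-completely reducible subgroups, when $p$ is good for $G$ and $H$. His argument uses the reduction theorem of stage 1, Kempf's theory, Premet's results and Richardson's theorem on stable Levi subgroups. His larger class of subgroups is not treated here.

### What is new

We prove Theorems A and B without any of the results listed in stages 1–3. We never construct an associated cocharacter. Instead we test a given cocharacter, and show that the test has the same outcome in $H$ as in $G$. This proves both inclusions in $(\dagger)$ at once, and it removes the hypothesis on $p$ from Theorem A.

The tools are classical. The character used in the test is familiar from the Kirwan–Ness criterion (see [CP, §3]), although we do not use that criterion. Maximal tori of $\lambda(k^*)C_G(e)$ are used in [Ja, §5.3] and [Mc, Lem. 25]. Lemma 3 is a case of the exactness of fixed points under linearly reductive groups, and Lemma 4 is a form of a theorem of Borel and de Siebenthal [BS].

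### Conventions and standard facts

Groups are linear algebraic, subgroups are closed, and actions are morphic. Kernels, centralizers and fixed-point groups have their reduced structure. We put $C_G(e,\lambda)=C_G(e)\cap C_G(\lambda(k^*))$.

We use the following textbook facts [Bo].

* The Levi subgroups of $G$ are the centralizers $L=C_G(T)$ of tori $T$. They are connected reductive, with $\operatorname{Lie}L=\mathfrak g^T$ and $L=C_G(Z(L)^\circ)$.
* A maximal torus of a connected reductive group $L$ is the product of $Z(L)^\circ$ and a maximal torus of $\mathcal DL$.
* Maximal tori are conjugate, and surjective homomorphisms map maximal tori onto maximal tori. Hence a character of a connected group is trivial if it is trivial on a maximal torus.
* A quotient map $K\to K/N$ has surjective differential.

We also use this standard fact [Ri, Lem. 4.1], whose short proof is recalled in the appendix.

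**(F)** *If a linearly reductive group $S$ acts by automorphisms on a connected group $K$, then $\operatorname{Lie}(K^S)=(\operatorname{Lie}K)^S$.*

## 2. Proof of Theorem A

Let $V$ be a finite-dimensional vector space, and let $\lambda$ be a cocharacter of $\mathrm{GL}(V)$ with weight spaces $V_i$, $i\in\mathbb Z$. On its centralizer $\prod_i \mathrm{GL}(V_i)$ define the character

$$\chi_\lambda(g)=\prod_i \det(g|_{V_i})^{\,i}.$$

If $\lambda$ and $\mu$ commute, choose a basis in which $\lambda(t)=\operatorname{diag}(t^{a_j})$ and $\mu(t)=\operatorname{diag}(t^{b_j})$. Then

$$\chi_\lambda(\mu(t))=t^{(\lambda,\mu)}=\chi_\mu(\lambda(t)),\qquad\text{where }(\lambda,\mu)=\sum_j a_jb_j\in\mathbb Z. \tag{1}$$

On the cocharacter lattice of any torus of $\mathrm{GL}(V)$, the pairing $(\ ,\ )$ is a positive definite symmetric bilinear form.

**Lemma 1.** *Let $L\le \mathrm{GL}(V)$ be connected reductive, let $Z=Z(L)^\circ$, and let $\lambda\in Y(L)$. Then $\lambda\in Y(\mathcal DL)$ if and only if $\chi_\lambda(Z)=1$.*

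*Proof.* By (1), the condition $\chi_\lambda(Z)=1$ means that $\lambda\perp Y(Z)$. If $\mu\in Y(Z)$, then $\chi_\mu$ is defined on all of $L$, so it is trivial on $\mathcal DL$. Hence $Y(\mathcal DL)\perp Y(Z)$ by (1).

Conversely, suppose $\lambda\perp Y(Z)$. In a maximal torus of $L$ containing $\lambda(k^*)$, write $n\lambda=\mu+\nu$ with $n\ge1$, $\mu\in Y(Z)$ and $\nu\in Y(\mathcal DL)$. Then $0=(n\lambda,\mu)=(\mu,\mu)$. So $\mu=0$ and $\lambda(k^*)=\nu(k^*)\le\mathcal DL$. ∎

**Lemma 2 (the test).** *Let $G\le\mathrm{GL}(V)$ be connected reductive and let $e\in\mathfrak g$ be nilpotent. Suppose $\lambda\in Y(G)$ satisfies $\operatorname{Ad}(\lambda(t))e=t^2e$ for all $t$. Then $\lambda\in\Omega^a_G(e)$ if and only if $\chi_\lambda$ is trivial on $K=C_G(e,\lambda)^\circ$.*

*Proof.* Suppose $\lambda$ is associated to $e$. Let $L$ be as in the definition and put $Z=Z(L)^\circ$. Then $Z\le K$. A torus of $K$ containing $Z$ lies in $C_G(Z)=L$ and fixes $e$, so it equals $Z$ because $e$ is distinguished in $\operatorname{Lie}L$. Thus $Z$ is a maximal torus of $K$. Lemma 1 gives $\chi_\lambda(Z)=1$, and hence $\chi_\lambda(K)=1$.

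Conversely, suppose $\chi_\lambda(K)=1$. The torus $\lambda(k^*)$ normalizes $C=C_G(e)^\circ$. Choose a maximal torus $T'$ of $\lambda(k^*)C$ containing $\lambda(k^*)$. Any maximal torus of the normal subgroup $C$ can be conjugated into $T'$, so $T'$ contains a maximal torus $T$ of $C$.

Put $L=C_G(T)$. This is a Levi subgroup with $e\in\operatorname{Lie}L$ and $\lambda\in Y(L)$. A torus of $C_L(e)$ lies in $C$ and commutes with $T$, so by maximality it lies in $T\le Z(L)$. Thus $e$ is distinguished in $\operatorname{Lie}L$. Finally $Z(L)^\circ\le K$, so $\lambda\in Y(\mathcal DL)$ by Lemma 1. ∎

**Lemma 3.** *Let a linearly reductive group $S$ act by automorphisms on a connected group $K$. An $S$-invariant character $\chi$ of $K$ that is trivial on $(K^S)^\circ$ is trivial.*

*Proof.* Let $\pi:K\to Q=K/\ker\chi$ be the quotient map. It has the same fibres as $\chi$, so it is $S$-invariant. Thus $d\pi:\operatorname{Lie}K\to\operatorname{Lie}Q$ is a surjection of $S$-modules, with trivial action on the target. By complete reducibility and (F),

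$$\operatorname{Lie}Q=d\pi\big((\operatorname{Lie}K)^S\big)=d\pi\big(\operatorname{Lie}(K^S)\big).$$

The right side is zero because $\pi$ is constant on $(K^S)^\circ$. Since $Q$ is connected, $Q=1$. ∎

**Proof of Theorem A.** Let $e\in\mathfrak h$ be nilpotent. Every element of either side of $(\dagger)$ is a cocharacter $\lambda\in Y(H)$ with $\operatorname{Ad}(\lambda(t))e=t^2e$ for all $t$. Fix any such $\lambda$, and embed $G\rtimes S$ in some $\mathrm{GL}(V)$.

The group $S$ centralizes $e$ and $\lambda$. So it normalizes $K=C_G(e,\lambda)^\circ$ and lies in the group on which $\chi_\lambda$ is defined. In particular, $\chi_\lambda|_K$ is $S$-invariant. Moreover $(K^S)^\circ=C_H(e,\lambda)^\circ$, since each is the largest connected subgroup of $G$ centralizing $S$, $e$ and $\lambda$. Applying Lemma 2 to $H$, then Lemma 3, then Lemma 2 to $G$, we get

$$\lambda\in\Omega^a_H(e)\iff\chi_\lambda\big((K^S)^\circ\big)=1\iff\chi_\lambda(K)=1\iff\lambda\in\Omega^a_G(e).\qquad ∎$$

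## 3. Proof of Theorem B

Let $T$ be a maximal torus of $G$, with root system $\Phi$. A prime is *good* if it divides no coefficient of the highest root of any irreducible component of $\Phi$. We use two standard facts.

**(R1)** *If $p$ is zero or good and $\alpha,\beta,\alpha+\beta\in\Phi$, then $[\mathfrak g_\alpha,\mathfrak g_\beta]=\mathfrak g_{\alpha+\beta}$.*

Indeed, the Chevalley structure constants are $\pm1,\pm2,\pm3$, where $\pm2$ does not occur in type $A$ and $\pm3$ occurs only in type $G_2$.

**(R2)** *If $p$ is a good prime and $\Psi\subseteq\Phi$, then $\mathbb Z\Phi/\mathbb Z\Psi$ has no $p$-torsion.*

This is one of the usual characterizations of good primes [SS, I, §4]. A proof is recalled in the appendix.

Diagonalizable groups are linearly reductive, so Theorem B follows from Theorem A and the next lemma.

**Lemma 4.** *Let $p$ be zero or good for $G$, and let $H\le G$ be connected reductive with $T\le H$. Then $H=C_G(S)^\circ$ for a subgroup $S\le T$.*

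*Proof.* Let $\Psi=-\Psi\subseteq\Phi$ be the set of roots of $H$. By (R1), a root that is a sum of two elements of $\Psi$ lies in $\Psi$. With $X(T)$ the character group of $T$, put

$$S=\bigcap_{\alpha\in\Psi}\ker\alpha=\operatorname{Hom}(X(T)/\mathbb Z\Psi,\,k^*).$$

This is the centre of $H$, so $H\le C_G(S)$. Since $\operatorname{Lie}C_G(S)\subseteq\mathfrak g^S$, it suffices to show that $\mathfrak g^S\subseteq\mathfrak h$. That is, we must show that every root $\gamma\in\Phi$ that is trivial on $S$ lies in $\Psi$.

The class of $\gamma$ in $X(T)/\mathbb Z\Psi$ is killed by every homomorphism to $k^*$. So it is zero if $p=0$, and has $p$-power order if $p>0$. By (R2) it is zero in both cases. Write $\gamma=\beta_1+\dots+\beta_n$ with $\beta_i\in\Psi$, and use induction on $n$. In a Weyl-invariant inner product, some $\beta_i$ pairs positively with $\gamma$. Then either $\gamma=\beta_i$, or $\gamma-\beta_i$ is a root. In the second case $\gamma-\beta_i\in\Psi$ by induction, so $\gamma=(\gamma-\beta_i)+\beta_i\in\Psi$. ∎

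## 4. Two remarks

**One inclusion always holds.** For every connected reductive $H\le G$ we have $C_H(e,\lambda)^\circ\le C_G(e,\lambda)^\circ$. So Lemma 2 gives $\Omega^a_G(e)\cap Y(H)\subseteq\Omega^a_H(e)$ in every characteristic. In good characteristic this is the main step in the reduction theorem of [FR].

**Theorem B needs a hypothesis on $p$.** Let $p=2$ and $G=\mathrm{Sp}_4\le\mathrm{GL}_4$. Let $H=\mathrm O_4^\circ$ be the maximal rank subgroup with roots $\pm\varepsilon_1\pm\varepsilon_2$. Take a sum of nonzero root vectors and a cocharacter as follows:

$$e=e_{\varepsilon_1-\varepsilon_2}+e_{\varepsilon_1+\varepsilon_2},\qquad\lambda(t)=\operatorname{diag}(t^2,1,1,t^{-2}).$$

Then $C_H(\lambda)$ is the diagonal torus and $C_H(e,\lambda)$ is finite, so $\lambda\in\Omega_H^a(e)$ by Lemma 2.

The weight-2 space of $\lambda$ in $\mathfrak g$ is the natural module for the subgroup $\mathrm{SL}_2\le C_G(\lambda)$ with roots $\pm2\varepsilon_2$. Hence $e$ is $C_G(\lambda)$-conjugate to $e_{\varepsilon_1-\varepsilon_2}$. This vector is fixed by $\mu(t)=\operatorname{diag}(t,t,t^{-1},t^{-1})$, and $(\lambda,\mu)=4$ is a nonzero integer. So $\lambda\notin\Omega^a_G(e)$ by Lemma 2.

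## Appendix: proofs of (F) and (R2)

Neither fact concerns nilpotent elements. We include the standard arguments for completeness.

**Proof of (F).** The inclusion $\operatorname{Lie}(K^S)\subseteq(\operatorname{Lie}K)^S$ is clear, so it suffices to show that $\dim K^S\ge\dim(\operatorname{Lie}K)^S$.

Let $A=k[K]$ and let $\mathfrak m$ be the ideal of the identity element. By complete reducibility, $\mathfrak m=E\oplus F\oplus\mathfrak m^2$ as $S$-modules, with $E^S=E$ and $F^S=0$. Then $E\oplus F\cong(\operatorname{Lie}K)^*$. Let $X$ be an irreducible component through $1$ of the common zero set of $F$. We have

$$\dim X\ge\dim K-\dim F=\dim E=\dim(\operatorname{Lie}K)^S.$$

For every $n$, the algebra $A/(FA+\mathfrak m^n)$ is generated by the image of $E$, so $S$ acts trivially on it. Hence, for $s\in S$ and $f\in A$, the restriction of $sf-f$ to $X$ lies in every power of the ideal of $1$ in the domain $k[X]$. It is zero by Krull's intersection theorem. Thus $X\subseteq K^S$. ∎

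**Proof of (R2).** The root system $\Phi'=\Phi\cap\mathbb R\Psi$ has a base contained in a base of $\Phi$ [Bou, VI, §1.7]. So $p$ is good for $\Phi'$, and $\mathbb Z\Phi'$ is a direct summand of $\mathbb Z\Phi$. Replacing $\Phi$ by $\Phi'$ and treating its components separately, we may assume that $\Phi$ is irreducible and that $\Psi$ spans $\mathbb R\Phi$.

Let $P\subseteq P'$ be the lattices dual to $\mathbb Z\Phi$ and $\mathbb Z\Psi$. Then $P'/P$ is dual to the finite group $\mathbb Z\Phi/\mathbb Z\Psi$. Each point $x\in P'$ is an intersection of affine root hyperplanes, so it is a vertex of an alcove. The affine Weyl group preserves orders modulo $P$, and it moves $x$ to a vertex of the fundamental alcove. These vertices are $0$ and the points $\omega_i^\vee/n_i$, where the fundamental coweights $\omega_i^\vee$ form a basis of $P$ and the $n_i$ are the coefficients of the highest root [Bou, VI, §2.2]. So $x$ has order $1$ or $n_i$ modulo $P$, and this is prime to $p$. ∎

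## References

[Ba] M. Bate, *Optimal subgroups and applications to nilpotent elements*, Transform. Groups 14 (2009), 29–40; arXiv:0708.0477.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

[BS] A. Borel and J. de Siebenthal, *Les sous-groupes fermés de rang maximum des groupes de Lie clos*, Comment. Math. Helv. 23 (1949), 200–221.

[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4, 5 et 6, Hermann, 1968.

[CP] M. C. Clarke and A. Premet, *The Hesselink stratification of nullcones and base change*, Invent. Math. 191 (2013), 631–669; arXiv:1108.5889.

[FR] R. Fowler and G. Röhrle, *On cocharacters associated to nilpotent elements of reductive groups*, Nagoya Math. J. 190 (2008), 105–128; arXiv:math/0608194.

[Ja] J. C. Jantzen, *Nilpotent orbits in representation theory*, in: Lie Theory, Progress in Mathematics 228, Birkhäuser, 2004.

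[Mc] G. McNinch, *Nilpotent orbits over ground fields of good characteristic*, Math. Ann. 329 (2004), 49–85.

[MS] G. McNinch and E. Sommers, *Component groups of unipotent centralizers in good characteristic*, J. Algebra 260 (2003), 323–337.

[Pr] A. Premet, *Nilpotent orbits in good characteristic and the Kempf–Rousseau theory*, J. Algebra 260 (2003), 338–366.

[Ri] R. W. Richardson, *On orbits of algebraic groups and Lie groups*, Bull. Austral. Math. Soc. 25 (1982), 1–28.

[SS] T. A. Springer and R. Steinberg, *Conjugacy classes*, in: Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Mathematics 131, Springer, 1970, 167–266.
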